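\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dil}{\operatorname{Dil}}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\subjclass[2020]{42B20, 42B25}
\keywords{Sparse domination, multi-scale operators, $L^p$ improving estimates, Calder\'on--Zygmund decomposition.}

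\begin{document}

\title{A short proof of multi-scale sparse domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multi-scale sparse domination theorem of Beltran, Roos and Seeger, for arbitrary Banach spaces and with the original logarithmic dependence on the regularity constant. It uses no Whitney decomposition, maximal function or Littlewood--Paley theory.
\end{abstract}

\maketitle

\section{Introduction}

Lerner's proof of the $A_2$ theorem \cite{Lerner} showed that a singular integral can be controlled by positive averages over a sparse family of cubes. The version of this principle for bilinear forms \cite{BFP,CDO} reaches operators that have no Calder\'on--Zygmund kernel, such as rough singular integrals \cite{CCDO}. Lacey \cite{Lacey} derived such bounds for spherical maximal functions from $L^p$ improving estimates at a single scale, and Oberlin \cite{Oberlin} did so for singular Radon transforms. Beltran, Roos and Seeger \cite{BRS} turned this method into a theorem on general sums $\sum_j T_j$, where $T_j$ acts at scale $2^j$, and applied it to Fourier multipliers, maximal functions, square functions and variation norms. A related scalar result on spaces of homogeneous type is due to Conde-Alonso, Di Plinio, Parissis and Vempati \cite{CDPV}, and a multilinear extension was recently given by Cao, Du and Yabuta \cite{CDY}. Our purpose is to give a simpler proof of the theorem of \cite{BRS}, in its full generality.

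We keep the setting of \cite{BRS}. If $X$ is a Banach space, $\mathrm S_X$ denotes the compactly supported simple functions $\R^d\to X$. Let $B_1,B_2$ be Banach spaces. A linear map $T$ from $\mathrm S_{B_1}$ to $B_2$-valued functions belongs to $\mathrm{Op}_{B_1,B_2}$ if $\inn{Tf(\cdot)}{\lambda}$ is locally integrable for all $f\in \mathrm S_{B_1}$ and $\lambda\in B_2^*$. For $f_1\in\mathrm S_{B_1}$ and $f_2\in\mathrm S_{B_2^*}$ we write $\inn{Tf_1}{f_2}=\int\inn{Tf_1(x)}{f_2(x)}\,dx$. All Banach space norms of vectors are denoted by $|\cdot|$, and
\[
\av_Qf=|Q|^{-1}\int_Qf,\qquad \jp f_{Q,p}=(\av_Q|f|^p)^{1/p}.
\]

Cubes are half-open, with sides parallel to the axes. A \emph{dyadic lattice} \cite{LN} is a family of cubes that is closed under passing to dyadic children, in which any two cubes have a common ancestor, and in which some cube contains any given compact set. Let $0<\gamma<1$. A subfamily $\fS$ of a dyadic lattice is \emph{$\gamma$-sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\fS$, with $|E_Q|\ge\gamma|Q|$. The maximal sparse form is
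\[
\Lambda^*_{p_1,p_2}(f_1,f_2)=\sup_{\fS\ \gamma\text{-sparse}}\ \sum_{Q\in\fS}|Q|\jp{f_1}_{Q,p_1}\jp{f_2}_{Q,p_2}.
\]
As in \cite[\S4.2]{BRS}, the lattice may vary with $\fS$.

\subsection{The main result}
Put $\Delta_hf(x)=f(x+h)-f(x)$ and $(\dil_tT)f(x)=T[f(\cdot/t)](tx)$. We consider the following hypotheses on a family $\{T_j\}_{j\in\Z}$ in $\mathrm{Op}_{B_1,B_2}$.

\emph{Support.} For all $j\in\Z$ and $f\in\mathrm S_{B_1}$,
\begin{equation}\label{supp}
\supp T_jf\subset\{x:\operatorname{dist}(x,\supp f)\le 2^j\}.
\end{equation}

\emph{Weak type and restricted strong type.} For all integers $N_1\le N_2$,
\begin{subequations}
\begin{align}
\Big\|\sum_{j=N_1}^{N_2}T_j\Big\|_{L^p_{B_1}\to L^{p,\infty}_{B_2}}&\le A(p),\label{wt}\\
\Big\|\sum_{j=N_1}^{N_2}T_j\Big\|_{L^{q,1}_{B_1}\to L^{q}_{B_2}}&\le A(q).\label{rt}
\end{align}
\end{subequations}

\emph{Single scale bound.} For all $j\in\Z$,
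\begin{equation}\label{pq}
\|\dil_{2^j}T_j\|_{L^p_{B_1}\to L^q_{B_2}}\le A_\circ .
\end{equation}

\emph{Single scale regularity.} There is $\eps>0$ such that for all $j\in\Z$ and $|h|\le1$,
\begin{equation}\label{reg}
\begin{aligned}
\|(\dil_{2^j}T_j)\Delta_h\|_{L^p_{B_1}\to L^q_{B_2}}&\le B|h|^\eps,\\
\|(\dil_{2^j}T_j^*)\Delta_h\|_{L^{q'}_{B_2^*}\to L^{p'}_{B_1^*}}&\le B|h|^\eps .
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{BRS}}]\label{main}
Let $1<p\le q<\infty$, assume \eqref{supp}--\eqref{reg}, and put
\[
\cC=A(p)+A(q)+A_\circ\log\big(2+B/A_\circ\big).
\]
Then for all integers $N_1\le N_2$ and all $f_1\in\mathrm S_{B_1}$, $f_2\in\mathrm S_{B_2^*}$,
\begin{equation}\label{concl}
\Big|\Big\langle\sum_{j=N_1}^{N_2}T_jf_1,f_2\Big\rangle\Big|
\lesssim_{p,q,\eps,\gamma,d}\cC\,\Lambda^*_{p,q'}(f_1,f_2).
\end{equation}
\end{thm}

\begin{remarks}
(i) No result of \cite{BRS} is used. Apart from basic measure theory, we quote only the three lattice theorem, which is stated in \S\ref{sec:iteration}.

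(ii) The proof gives \eqref{concl} with $A(p)+A(q)+D$ in place of $\cC$, where $D$ is the Dini sum in \eqref{dini}. Hence \eqref{reg} can be relaxed to $D<\infty$. Dini moduli also appear, under differently formulated hypotheses, in \cite{CDPV}.

(iii) A few more lines give the variants with $p=1$ or $q=\infty$; see Appendix~\ref{app}.
\end{remarks}

\subsection{Comparison with earlier proofs}
Our outline is that of \cite{BRS}, which goes back to \cite{CCDO,Lacey,Oberlin}. One subtracts from the operator its localizations to some stopping cubes, estimates the rest by splitting both functions into good and bad parts, and iterates. We also take from \cite{BRS} the treatment of the terms that contain a good function, and the way $p\le q$ is used in \eqref{oneQ}. The savings are in the following three places, which account for most of the original proof.

\emph{The stopping cubes.} The operator $T_j$ moves mass from a cube to its neighbors, where it may meet a bad function that lives on a cube of side length at least $2^j$. In \cite[\S4.4]{BRS} this is handled by a Whitney decomposition of level sets of maximal functions and by a separate estimate (the term $III_3$ there). The proofs in \cite{CDPV,CDY} also rest on Whitney decompositions. We use instead two finite dyadic partitions, one to split the functions and one to split the operator. The second is defined so that this interaction does not occur.

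\emph{The two bad functions.} In \cite[\S4.4]{BRS} the remaining pairs of scales are divided into three regions, with a threshold depending on $B/A_\circ$, and each region is summed separately. We replace this by the one inequality \eqref{double}, which telescopes along $n=1,2,4,\dots$. The device of doubling a cutoff to avoid a loss is familiar from the work of Hyt\"onen, Roncal and Tapiola \cite{HRT} on rough singular integrals.

\emph{Cancellation.} In \cite[\S\S3.2--3.3]{BRS} the passage from \eqref{reg} to functions of mean zero goes through a Littlewood--Paley resolution of the identity and its comparison with martingale differences. We use the identity \eqref{identity}. The underlying idea of averaging over translations appears in Lacey's paper \cite[\S2]{Lacey}, where it is applied to the adjoint of a spherical mean.

\subsection{Structure of the paper and notation}
The cancellation lemma is in \S\ref{sec:single}, and Theorem~\ref{main} is proved in \S\ref{sec:proof}. Appendix~\ref{app} treats the endpoint exponents and is not needed for Theorem~\ref{main}.

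We fix a dyadic lattice $\fQ$ whose cubes $Q$ have side lengths $2^{L(Q)}$ with $L(Q)\in\Z$, and call these cubes \emph{dyadic}. The concentric triple $3Q$ of a dyadic cube is a union of $3^d$ dyadic cubes of the same size as $Q$. Implicit constants depend only on $p,q,\eps,\gamma,d$. We assume $A_\circ>0$, since otherwise all $T_j$ vanish.

\section{Single scale cancellation}\label{sec:single}

For $n\ge1$ let $\omega_n$ be the least constant such that
\begin{equation}\label{omega}
\max\big\{|\inn{T_j\Delta_hu}{v}|,\,|\inn{T_ju}{\Delta_hv}|\big\}
\le\omega_n\,2^{-jd(\frac1p-\frac1q)}\|u\|_p\|v\|_{q'}
\end{equation}
for all $j\in\Z$, $|h|\le\sqrt d\,2^{j-n}$, $u\in\mathrm S_{B_1}$ and $v\in\mathrm S_{B_2^*}$. This sequence is nonincreasing. Let $n_0$ be the least integer with $(\sqrt d\,2^{-n_0})^\eps\le(2+B/A_\circ)^{-1}$. After rescaling, \eqref{pq} gives $\omega_n\le 2A_\circ$ for all $n$, and \eqref{reg} gives $\omega_n\le A_\circ2^{-\eps(n-n_0)}$ for $n\ge n_0$. Therefore
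\begin{equation}\label{dini}
D:=\sum_{n\ge1}\omega_n\lesssim n_0A_\circ\lesssim A_\circ\log\big(2+B/A_\circ\big).
\end{equation}

\begin{lem}\label{cancel}
Let $u\in\mathrm S_{B_1}$, $v\in\mathrm S_{B_2^*}$, $j\in\Z$ and $n\ge1$. If one of $u,v$ has integral zero over every dyadic cube of side length $2^{j-n}$, then
\[
|\inn{T_ju}{v}|\le 2^d\omega_n\,2^{-jd(\frac1p-\frac1q)}\|u\|_p\|v\|_{q'}.
\]
\end{lem}

\begin{proof}
Suppose that $u$ has this property, and put $\delta=2^{j-n}$. Let $u_h(x)=u(x)$ if $x$ and $x-h$ lie in the same dyadic cube of side length $\delta$, and let $u_h(x)=0$ otherwise. Then $u_h$ is simple, $\|u_h\|_p\le\|u\|_p$, and $u_h=0$ unless $h\in[-\delta,\delta]^d$. If $R$ is the dyadic cube of side length $\delta$ containing $x$, then
\[
\int u_h(x)\,dh=\delta^du(x),\qquad\int u_h(x+h)\,dh=\int_Ru=0.
\]
Subtracting, we obtain
\begin{equation}\label{identity}
u=-\delta^{-d}\int_{[-\delta,\delta]^d}\Delta_hu_h\,dh .
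\end{equation}
Since $p<\infty$, the integrand is a continuous function of $h$ with values in $L^p_{B_1}$. By \eqref{pq}, $\inn{T_j\,\cdot\,}{v}$ extends to a bounded functional on that space, and so commutes with the integral. Now apply \eqref{omega} for each $h$. The argument for $v$ is the same, since $q'<\infty$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Localized operators}
Fix $N_1\le N_2$ and $f_1,f_2$. Replacing $T_j$ by $0$ for $j\notin[N_1,N_2]$ preserves the hypotheses, and we do so. For a dyadic cube $Q$ put
\[
T_Qu=T_{L(Q)}[u\one_Q],\qquad
S_Qu=\sum_{R\in\fQ,\,R\subset Q}T_Ru=\sum_{j\le L(Q)}T_j[u\one_Q].
\]
By \eqref{supp}, both functions vanish almost everywhere outside $3Q$. The theorem will follow by iterating the next statement.

\begin{claim}\label{claim}
Let $Q_0$ be a dyadic cube with $L(Q_0)\ge N_1$. There is a family $\cP(Q_0)$ of disjoint dyadic cubes $P\subset Q_0$ with $L(P)\ge N_1$, of total measure at most $|Q_0|/2$, such that
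\[
\Big|\inn{S_{Q_0}f_1}{f_2}-\sum_{P\in\cP(Q_0)}\inn{S_Pf_1}{f_2}\Big|
\lesssim\cC\,|Q_0|\jp{f_1}_{3Q_0,p}\jp{f_2}_{3Q_0,q'}.
\]
\end{claim}

\subsection{Proof of Theorem~\ref{main} from Claim~\ref{claim}}\label{sec:iteration}
Choose a dyadic cube $Q_0\supset\supp f_1$ with $L(Q_0)\ge N_2$, so that $\sum_jT_jf_1=S_{Q_0}f_1$. Apply the claim to $Q_0$, then to each cube of $\cP(Q_0)$, and so on. The side lengths decrease and are at least $2^{N_1}$, so only a finite family $\fS$ of cubes occurs. The sets $E_Q=Q\setminus\bigcup_{P\in\cP(Q)}P$, $Q\in\fS$, are disjoint and satisfy $|E_Q|\ge|Q|/2$. Adding the inequalities gives
\begin{equation}\label{triples}
|\inn{S_{Q_0}f_1}{f_2}|\lesssim\cC\sum_{Q\in\fS}|3Q|\jp{f_1}_{3Q,p}\jp{f_2}_{3Q,q'}.
\end{equation}

It remains to sort the cubes $3Q$ into boundedly many $\gamma$-sparse families. This is standard (compare \cite[Lemma 6.6]{LN}), and we include the argument. The three lattice theorem \cite[Theorem 3.1]{LN} states that $\{3Q:Q\in\fQ\}$ is a union of $3^d$ dyadic lattices. Let $\fF$ consist of the cubes $3Q$, $Q\in\fS$, that lie in one of these. Define the depth of $R\in\fF$ as the number of cubes of $\fF$ that strictly contain it. Let $R_k$ be the union of the cubes of $\fF$ inside $R$ whose depth exceeds that of $R$ by $k$. Then $R_1\supset R_2\supset\cdots$, and so
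\[
M|R_M|\le\sum_{k\ge1}|R_k|\le\sum_{Q\in\fS,\ 3Q\subset R}2\cdot3^d|E_Q|\le2\cdot3^d|R|.
\]
With $M=\lceil2\cdot3^d/(1-\gamma)\rceil$ we get $|R\setminus R_M|\ge\gamma|R|$. The sets $R\setminus R_M$ are disjoint when the depth of $R$ is restricted to one residue class modulo $M$. Hence the sum in \eqref{triples} is at most $3^dM\Lambda^*_{p,q'}(f_1,f_2)$. \qed

\subsection{Proof of Claim~\ref{claim}}
Only the values of $f_1,f_2$ on $3Q_0$ matter, so we may assume that both vanish elsewhere. If one of them is zero almost everywhere, take $\cP(Q_0)=\emptyset$. Otherwise normalize so that $\jp{f_1}_{3Q_0,p}=\jp{f_2}_{3Q_0,q'}=1$, and put
\[
F=|f_1|^p+|f_2|^{q'},\qquad\text{so that}\qquad\int F=2\cdot3^d|Q_0|.
\]

\subsubsection*{Splitting the functions}
Bisect repeatedly the $3^d$ dyadic cubes that make up $3Q_0$, and stop at a cube $W$ as soon as
\[
\av_WF>4\cdot9^d\quad\text{or}\quad L(W)<N_1 .
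\]
The stopping cubes form a finite partition $\cW$ of $3Q_0$. None of the initial cubes stops. Thus each $W\in\cW$ has a parent that did not stop, and $\av_WF\le2^d\cdot4\cdot9^d$. Moreover,
\begin{equation}\label{heavy}
\sum_{W\in\cW,\ L(W)\ge N_1}|3W|\le\frac{3^d}{4\cdot9^d}\int F=\frac{|Q_0|}2 .
\end{equation}
For $i=1,2$ write $f_i=g_i+b_i$, where $g_i=\sum_{W\in\cW}(\av_Wf_i)\one_W$. These functions are simple, $|g_i|\lesssim1$, and $b_i$ has integral zero over each $W\in\cW$. If $U$ is any union of cubes of $\cW$, then
\begin{equation}\label{size}
\|f_1\one_U\|_p+\|b_1\one_U\|_p\lesssim|U|^{1/p},\qquad
\|f_2\one_U\|_{q'}+\|b_2\one_U\|_{q'}\lesssim|U|^{1/q'}.
\end{equation}

\subsubsection*{Splitting the operator}
Starting afresh, bisect $Q_0$ repeatedly, and stop at a cube $P$ as soon as
\[
3P\ \text{ meets some }W\in\cW\text{ with }L(W)\ge L(P).
\]
This happens at the latest when $L(P)=N_1-1$, so the stopping cubes form a finite partition $\cP$ of $Q_0$. Let $\cT$ be the family of cubes that were bisected; it contains $Q_0$. By definition,
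\begin{equation}\label{tree}
\text{if $Q\in\cT$, then every $W\in\cW$ that meets $3Q$ has $L(W)<L(Q)$.}
\end{equation}
Applying this to the parent of $P\in\cP$, we see that every $W\in\cW$ that meets $3P$ has $L(W)\le L(P)$. Consequently,
\begin{equation}\label{unions}
\text{if $Q\in\cT\cup\cP$, then $Q$ and $3Q$ are unions of cubes of $\cW$.}
\end{equation}
Also, a cube $W$ that causes $P$ to stop has $L(W)=L(P)$, whence $P\subset3W$. By \eqref{heavy}, the family $\cP(Q_0):=\{P\in\cP:L(P)\ge N_1\}$ has total measure at most $|Q_0|/2$.

For the other cubes of $\cP$ we have $S_P=0$. We must therefore show that $|\inn{Hf_1}{f_2}|\lesssim\cC|Q_0|$, where
\begin{equation}\label{H}
H=S_{Q_0}-\sum_{P\in\cP}S_P=\sum_{Q\in\cT}T_Q .
\end{equation}
Write
\[
\inn{Hf_1}{f_2}=\inn{Hg_1}{f_2}+\inn{Hb_1}{g_2}+\inn{Hb_1}{b_2}=I+II+III .
\]

\subsubsection*{The terms $I$ and $II$}
Here we use the first expression in \eqref{H}. Let $Q\in\{Q_0\}\cup\cP$. By H\"older's inequality (in Lorentz spaces for the second line), \eqref{rt}, \eqref{wt}, \eqref{size} and \eqref{unions},
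\begin{align*}
|\inn{S_Qg_1}{f_2}|&\le A(q)\,\|g_1\one_Q\|_{L^{q,1}}\|f_2\one_{3Q}\|_{q'}\lesssim A(q)|Q|,\\
|\inn{S_Qb_1}{g_2}|&\lesssim A(p)\,\|b_1\one_Q\|_p\|g_2\one_{3Q}\|_{L^{p',1}}\lesssim A(p)|Q|.
\end{align*}
The measures of these cubes add up to $2|Q_0|$. Hence $|I|\lesssim A(q)|Q_0|$ and $|II|\lesssim A(p)|Q_0|$.

\subsubsection*{The term $III$}
Here we use the second expression in \eqref{H}. For $Q\in\cT$ and $n\ge1$ let $U_{Q,n}$ be the union of the cubes $W\in\cW$ with $W\subset3Q$ and $L(W)>L(Q)-n$. Put
\[
\Sigma(n)=\sum_{Q\in\cT}\inn{T_Q[b_1\one_{U_{Q,n}}]}{b_2\one_{U_{Q,n}}}.
\]
By \eqref{tree}, $U_{Q,1}=\emptyset$, and $U_{Q,n}=3Q$ for large $n$. So $\Sigma(1)=0$, and $\Sigma(n)=III$ for large $n$. We show that
\begin{equation}\label{double}
|\Sigma(2n)-\Sigma(n)|\lesssim n\,\omega_n|Q_0| .
\end{equation}

Fix $Q\in\cT$ and write $U=U_{Q,n}$, $U'=U_{Q,2n}$. The contribution of $Q$ to $\Sigma(2n)-\Sigma(n)$ is
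\[
\inn{T_Q[b_1\one_{U'\setminus U}]}{b_2\one_{U'}}+\inn{T_Q[b_1\one_U]}{b_2\one_{U'\setminus U}}.
\]
Both $U'\setminus U$ and its intersection with $Q$ are unions of cubes $W\in\cW$ with $L(W)\le L(Q)-n$. Thus $b_1\one_{U'\setminus U}\one_Q$ and $b_2\one_{U'\setminus U}$ have integral zero over every dyadic cube of side length $2^{L(Q)-n}$. By Lemma~\ref{cancel} and \eqref{size}, each of the two terms is bounded by a constant times
\begin{equation}\label{oneQ}
\omega_n|Q|^{-(\frac1p-\frac1q)}|U'|^{\frac1p+\frac1{q'}}
=\omega_n|U'|\Big(\frac{|U'|}{|Q|}\Big)^{\frac1p-\frac1q}\le3^d\omega_n|U'|,
\end{equation}
since $p\le q$ and $U'\subset3Q$. A given $W\in\cW$ lies in $U_{Q,2n}$ only if $W\subset3Q$ and $L(W)<L(Q)<L(W)+2n$. This leaves fewer than $2n\cdot3^d$ choices of $Q$. Hence $\sum_{Q\in\cT}|U_{Q,2n}|\le2n\cdot3^d|3Q_0|$, and \eqref{double} follows.

Finally, sum \eqref{double} over $n=1,2,4,\dots$. As $\omega_n$ is nonincreasing,
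\[
|III|\lesssim|Q_0|\sum_{k\ge0}2^k\omega_{2^k}\le2D|Q_0| .
\]
Altogether $|\inn{Hf_1}{f_2}|\lesssim(A(p)+A(q)+D)|Q_0|$. In view of \eqref{dini}, this proves the claim, and with it Theorem~\ref{main}. \qed

\appendix

\section{The endpoint exponents}\label{app}

The following variants are proved in \cite[Appendix B]{BRS}. In the present argument they require one more estimate.

\begin{thm}
Assume \eqref{supp}, \eqref{pq} and \eqref{reg}. Then \eqref{concl} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $p=1<q<\infty$ and \eqref{rt} holds. The term $A(p)$ is omitted from $\cC$.
\item[(ii)] $1<p<q=\infty$ and \eqref{wt} holds. The term $A(q)$ is omitted from $\cC$.
\item[(iii)] $p=1$, $q=\infty$, and one of \eqref{wt}, \eqref{rt} holds with some exponent $r\in(1,\infty)$. In $\cC$ the sum $A(p)+A(q)$ is replaced by $A(r)$, and the implicit constant depends on $r$.
\end{enumerate}
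\end{thm}

\begin{proof}
Since $p$ and $q'$ are still finite, only the estimate for
\[
I+II=\inn{Hg_1}{g_2}+\inn{Hb_1}{g_2}+\inn{Hg_1}{b_2}
\]
needs to be changed. For $Q\in\cT$, the sets $V_{Q,n}=U_{Q,n+1}\setminus U_{Q,n}$, $n\ge1$, partition $3Q$. The set $V_{Q,n}$ consists of cubes $W\in\cW$ with $L(W)=L(Q)-n$, so $\sum_{Q\in\cT}|V_{Q,n}|\le3^d|3Q_0|$. Lemma~\ref{cancel}, \eqref{size} and the bounds $|g_i|\lesssim1$ give
\begin{align*}
|\inn{T_Q[b_1\one_{V_{Q,n}}]}{g_2\one_{3Q}}|&\lesssim\omega_n|V_{Q,n}|\qquad\text{if }p=1,\\
|\inn{T_Qg_1}{b_2\one_{V_{Q,n}}}|&\lesssim\omega_n|V_{Q,n}|\qquad\text{if }q=\infty .
\end{align*}
Summing in $Q$ and $n$, we get $|\inn{Hb_1}{g_2}|\lesssim D|Q_0|$ if $p=1$, and $|\inn{Hg_1}{b_2}|\lesssim D|Q_0|$ if $q=\infty$.

In case (i) what remains is $I$, which is estimated as before. In case (ii) what remains is $\inn{Hf_1}{g_2}$, which is estimated like $II$. In case (iii) what remains is $\inn{Hg_1}{g_2}$. Both functions are bounded, so the estimate for $I$ or the one for $II$ applies with exponent $r$.
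\end{proof}

\end{document}
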